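\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\eq}{\approx}
\newcommand{\eleq}{\sqsubseteq}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\A}{\alg{A}}
\newcommand{\B}{\alg{B}}
\newcommand{\E}{\alg{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fm}{\alg{Fm}}
\newcommand{\FreeV}{\alg{F}_{\V}}
\newcommand{\FpV}{\alg{Fp}_{\V}}
\newcommand{\ExUn}{\mathsf{E}}
\newcommand{\EUAlg}{\mathsf{C}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tp}{type}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

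\begin{document}

\title{Exact Unification via Kernels and Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the main results of Cabrer and Metcalfe on exact
unification: the syntactic and algebraic exact types of an equational class
agree, distributive lattices have unitary exact type, and idempotent semigroups
and MV-algebras have finitary exact type. For MV-algebras, one explicit
piecewise linear map replaces both Je{\v r}{\'a}bek's approximation theorem and
Cabrer's description of the finitely generated subalgebras of free algebras.
The 2014 formulation of the first result also asserts that the exact type of a
set of identities is unaffected by additional variables. This assertion, which
is absent from the journal formulation, is shown to be false in general and true
for classes with the amalgamation property.
\end{abstract}

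\maketitle

\section{Introduction}

Whether a rule is admissible in an equational class depends only on which
identities are unified by the unifiers of its premises. This led Cabrer and
Metcalfe~\cite{MC14,CM15} to compare unifiers by the sets of identities that
they unify, and to classify equational classes by the resulting \emph{exact
type}. Their main theorem, modelled on Ghilardi's treatment of ordinary
unification~\cite{Ghi97}, and its principal applications are the following.
\begin{itemize}
\item[(A)] The exact type of a finite unifiable set of identities $\Si$ over a
finite set of variables $X\supseteq\var(\Si)$ equals the exact type of the
algebra presented by $\Si$ and $X$. Consequently, the syntactic and algebraic
exact types of any equational class agree.
\item[(B)] Distributive lattices have unitary exact type, while idempotent
semigroups and MV-algebras have finitary exact type.
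\end{itemize}
The interest of (B) is that ordinary unification is nullary in all three
classes~\cite{Ghi97,Ba86,MS13}. We prove both statements here.

A correction is needed first. Statement (A) is the journal version of the
theorem~\cite[Theorem~3.6]{CM15}. The preprint
version~\cite[Theorem~11]{MC14} contains one more equality, saying that the type
over $X$ is the same as the type over $\var(\Si)$. \emph{This equality is false},
so the preprint version cannot be proved as printed. We give a locally finite
counterexample, apparently the first, and recover the equality for classes with
the amalgamation property. All other assertions of that theorem are proved for
arbitrary equational classes.

The existing proof of (A) turns substitutions into algebraic unifiers, constructs
a translation back, and verifies that the result is an equivalence of preordered
sets. We observe instead that the two kinds of unifiers are two ways of
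factoring the same homomorphisms. The use of kernels is due to Cabrer and
Metcalfe (see also~\cite[Theorem~12]{MC14}), and the gain in this part is one of
economy.

The larger simplification concerns MV-algebras, the one case where the existing
proof depends on substantial theory. Both~\cite[Example~19]{MC14}
and~\cite[Example~4.4]{CM15} combine two results. The first is
Je{\v r}{\'a}bek's theorem that every formula of \L ukasiewicz logic has an
admissibly saturated approximation~\cite{Jer10b}, which builds on his analysis
of admissibility by anchored polytopes~\cite{Jer10a}. The second is Cabrer's
theorem that admissibly saturated formulas are exact~\cite{Cab15}, obtained
through regular triangulations and strongly regular polyhedra. Ugolini uses the
same tools for Wajsberg hoops~\cite{Ugo22}. We keep Je{\v r}{\'a}bek's idea of
comparing unifiers with unions of polytopes from a fixed decomposition of the
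solution set. However, there is no need to determine \emph{which} unions arise
from unifiers. It suffices to enlarge the image of a given unifier to
\emph{some} such union, and formula~\eqref{e:fill} below does this. The only
facts about MV-algebras that we use are the classical theorems of Chang and
McNaughton, which also underlie the earlier proof.

Section~\ref{s:prelim} fixes notation. Section~\ref{s:exact} defines exact types
and examines the role of additional variables; only its definitions are needed
afterwards. Statements (A) and (B) are proved in Sections~\ref{s:algebraic}
and~\ref{s:cases}, respectively, and Section~\ref{s:conclusion} comments on the
scope of the arguments.

\section{Equational Unification and Types}\label{s:prelim}

A subset of a non-empty preordered set $P$ is \emph{complete} if every element
of $P$ lies below one of its members. A complete set of pairwise incomparable
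elements is a \emph{$\mu$-set}. We put $\tp(P)=1$, $\omega$, or $\infty$
(\emph{unitary}, \emph{finitary}, \emph{infinitary}) when $P$ has a $\mu$-set
that is, respectively, a singleton, finite with at least two elements, or
infinite. If there is no $\mu$-set, then $\tp(P)=0$ (\emph{nullary}). Types are
compared in the order $1<\omega<\infty<0$.

The \emph{quotient poset} of $P$ identifies elements that lie below each other.
A $\mu$-set exists precisely when the maximal elements of this poset form a
complete set, and it then consists of one representative of each. So the type
depends only on the quotient poset, and is unchanged on passing to a complete
subset. In particular, if $P$ has a finite complete set, then its type is $1$ or
$\omega$ according to whether or not it has a greatest element.

Throughout, $\V$ is an equational class; see~\cite{BS81} for universal algebra.
We write $\Fm(X)$ for the algebra of formulas of its language over
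$X\subseteq\omega$, $\FreeV(X)$ for its free algebra over $X$, and
$h\colon\Fm(\omega)\to\FreeV(\omega)$ for the canonical surjection. Identities
are regarded as pairs of formulas. A substitution
$\si\colon\Fm(X)\to\Fm(\omega)$ \emph{unifies} $\f\eq\p$ if
$\V\models\si(\f)\eq\si(\p)$, so the identities that it unifies form the
congruence $\ker(h\circ\si)$.

The letter $\Si$ always denotes a finite set of identities, and $X$ a finite set
of variables containing the set $\var(\Si)$ of those occurring in $\Si$. We call
$\si$ a \emph{unifier of $\Si$ over $X$} if $\Si\subseteq\ker(h\circ\si)$, and
write $\FpV(\Si,X)$ for the algebra of $\V$ with generators $X$ and defining
relations $\Si$.

\section{Exact Unifiers}\label{s:exact}

Following~\cite{MC14}, let $\ExUn_\V(\Si,X)$ consist of the unifiers of $\Si$
over $X$, with the preorder
\[
\si_2\eleq\si_1\quad\Leftrightarrow\quad
\ker(h\circ\si_1)\subseteq\ker(h\circ\si_2),
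\]
and let $\ExUn_\V(\Si)=\ExUn_\V(\Si,\var(\Si))$. The \emph{exact type of $\V$}
is the largest value of $\tp(\ExUn_\V(\Si))$ for unifiable $\Si$.

According to~\cite[Lemma~6 and Theorem~11]{MC14}, the types of $\ExUn_\V(\Si)$
and $\ExUn_\V(\Si,X)$ are always equal. The next example, built in the manner of
a Rees quotient, refutes this.

\begin{example}[An Additional Variable Changes the Type]\label{ex:counter}
Take a constant $0$, unary symbols $p,q$, and a binary symbol $\cdot$. Let $N$ be
the set of formulas of the forms
\[
u,\qquad p(u),\qquad q(u),\qquad u\cdot v,\qquad p(u)\cdot v,\qquad u\cdot q(v),
\]
where $u,v$ are variables, possibly equal. Put $\f\sim\p$ if $\f=\p$ or neither
formula is in $N$. Since $N$ is closed under subformulas, $\sim$ is a congruence.
Since $\si(\f)\in N$ implies $\f\in N$ for every substitution $\si$, it is fully
invariant. Hence $\sim$ is the equational theory of an equational class $\W$
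(see~\cite[Section~II.14]{BS81}), which is clearly locally finite.

Let $\Si=\{p(x)\eq 0\}$. A substitution $\si$ unifies $\Si$ exactly when $\si(x)$
is not a variable. We claim that
\[
\tp(\ExUn_\W(\Si))=1\qquad\text{and}\qquad\tp(\ExUn_\W(\Si,\{x,y\}))=\omega.
\]

A unifier $\si$ over $\{x\}$ sends no formula to a variable, whereas every
non-variable member of $N$ has a variable as an immediate subformula. So $\si$
sends all formulas of $\Fm(\{x\})$ other than $x$ outside $N$, and unifies any two
of them. The unifier $x\mapsto p(z)$ makes no further identifications, and is
therefore greatest.

Over $\{x,y\}$, the unifier $(x,y)\mapsto(p(z),y)$ does not unify
$x\cdot y\eq0$, and the unifier $(x,y)\mapsto(q(z),y)$ does not unify
$y\cdot x\eq0$. A greatest unifier $\tau$ would thus satisfy both
$\tau(x)\cdot\tau(y)\in N$ and $\tau(y)\cdot\tau(x)\in N$. As $\tau(x)$ is not a
variable, it would have both of the forms $p(u)$ and $q(v)$, which is impossible.
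By local finiteness only finitely many kernels occur, so the type is $\omega$.
\end{example}

The step that fails in the proof of~\cite[Lemma~6]{MC14} is the claim that
extending unifiers to new variables preserves $\eleq$. Amalgamation repairs it.
Recall that $\V$ has the \emph{amalgamation property} if any two members of $\V$
with a common subalgebra embed into a third by maps that agree on that
subalgebra.

\begin{proposition}\label{p:amalgam}
If $\V$ has the amalgamation property and $\Si$ is unifiable, then
$\tp(\ExUn_\V(\Si))=\tp(\ExUn_\V(\Si,X))$.
\end{proposition}

\begin{proof}
Let $Y=\var(\Si)$. Extend each $\si\in\ExUn_\V(\Si)$ to a unifier $\si^+$ over $X$
by sending the members of $X\setminus Y$ to distinct variables that do not occur
in $\si(Y)$. Any unifier $\tau$ over $X$ is a substitution instance of
$(\tau{\upharpoonright}_Y)^+$, so the unifiers $\si^+$ form a complete set. It
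remains to show that $\si_2\eleq\si_1$ if and only if $\si_2^+\eleq\si_1^+$. This
is trivial if $Y=\emptyset$, and the ``if'' direction follows by restriction.

Suppose then that $Y\neq\emptyset$ and $\si_2\eleq\si_1$. Let $\B\in\V$ have
generators $X$ and defining relations $\ker(h\circ\si_1)$, with canonical map
$e\colon\Fm(X)\to\B$. Both $h\circ\si_1^+$ and $h\circ\si_2^+$ factor through $e$.
In particular, $e$ and $h\circ\si_1$ have the same kernel on $\Fm(Y)$.
Amalgamation therefore gives $\alg{D}\in\V$ and embeddings $i\colon\B\to\alg{D}$
and $j\colon\FreeV(\omega)\to\alg{D}$ such that $i\circ e$ and
$j\circ h\circ\si_1$ agree on $Y$. Redefining $j$ on the free generators
$\si_1^+(x)$ for $x\in X\setminus Y$, we obtain a homomorphism $j'$ with
$j'\circ h\circ\si_1^+=i\circ e$. Hence
$\ker(h\circ\si_1^+)\subseteq\ker(e)\subseteq\ker(h\circ\si_2^+)$.
\end{proof}

\section{Algebraic Co-Exact Unifiers}\label{s:algebraic}

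An algebra is \emph{exact} if it is finitely generated and embeds into
$\FreeV(\omega)$. A \emph{coexact unifier} of a finitely presented $\A\in\V$ is a
homomorphism from $\A$ onto an exact algebra. These maps form
$\EUAlg_\V(\A)$, where $u_2\le u_1$ means that $u_2=f\circ u_1$ for some
homomorphism $f$.\footnote{This is Ghilardi's preorder and the one used in the
proofs of~\cite{MC14}. In the sentence of~\cite{MC14} that defines it for coexact
unifiers, the inequality is printed in the opposite direction.}
The \emph{algebraic exact type of $\V$} is the largest type of a non-empty
$\EUAlg_\V(\A)$.

\begin{theorem}\label{t:main}
For any equational class $\V$, the preordered sets $\ExUn_\V(\Si,X)$ and
$\EUAlg_\V(\FpV(\Si,X))$ have isomorphic quotient posets. In particular, if $\Si$
is unifiable, then
\[
\tp\bigl(\ExUn_\V(\Si,X)\bigr)=\tp\bigl(\EUAlg_\V(\FpV(\Si,X))\bigr).
\]
Moreover, the exact type of $\V$ equals its algebraic exact type.
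\end{theorem}

\begin{proof}
Let $\pi\colon\Fm(X)\to\A=\FpV(\Si,X)$ be the canonical surjection, and consider
the homomorphisms $g\colon\Fm(X)\to\FreeV(\omega)$ with $\Si\subseteq\ker(g)$.
Choosing a formula to represent each $g(x)$, we see that they are precisely the
maps $h\circ\si$ with $\si\in\ExUn_\V(\Si,X)$. Factoring $g$ through $\A$ and
through its own image, we see that they are also precisely the maps
$\iota\circ u\circ\pi$ with $u\in\EUAlg_\V(\A)$ and $\iota$ an embedding into
$\FreeV(\omega)$. So
\[
\si\mapsto\ker(h\circ\si)\qquad\text{and}\qquad u\mapsto\ker(u\circ\pi)
\]
have the same range. Each preorder is reverse inclusion of these kernels: the
first by definition, and the second by the homomorphism theorem, since the maps
$u\circ\pi$ are onto. The common range, ordered by $\supseteq$, is thus isomorphic
to both quotient posets.

For the last claim, note that every finitely presented algebra has a presentation
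with $X=\var(\Si)$, obtained by adding $x\eq x$ to $\Si$ for each $x\in X$.
\end{proof}

\begin{corollary}[{\cite[Corollary~14]{MC14}}]\label{c:finite}
The exact type of a locally finite equational class is $1$ or $\omega$.
\end{corollary}

\begin{proof}
A finitely presented algebra in such a class is finite, so it has only finitely
many coexact unifiers up to equivalence.
\end{proof}

\section{Case Studies}\label{s:cases}

We begin with the two locally finite classes in (B), where a few lines suffice.

\begin{example}[Distributive Lattices]
As in~\cite{MC14}, we use the known fact that finite distributive lattices are
exact. To verify it, recall that such a lattice embeds into the power set of some
$\{1,\dots,k\}$. In the free distributive lattice on $x_0,\dots,x_k$, let $c$ be
the meet of all the generators and $c_i$ the meet of all except $x_i$. Since
$c_i\wedge c_j=c$ for $i\ne j$, the map $S\mapsto c\vee\bigvee_{i\in S}c_i$ is a
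lattice homomorphism on this power set. It is injective: setting $x_i=0$ and the
other generators to $1$ gives the image of $S$ the value $1$ exactly when
$i\in S$.

A finitely presented distributive lattice is finite, so its identity map is a
greatest coexact unifier. By Theorem~\ref{t:main}, the exact type is unitary.
\end{example}

\begin{example}[Idempotent Semigroups]
We use two classical facts (see~\cite{GR52} and~\cite[Chapter~4]{How95}): this
class is locally finite, and it satisfies $bab\eq b$ whenever every variable of
the word $a$ occurs in the word $b$. By Corollary~\ref{c:finite}, the exact type
is $1$ or $\omega$.

Suppose that $(x,y)\mapsto(a,b)$ unifies $xy\eq yx$. Replacing a subword $w$ by
$ww$, or conversely, preserves the list of variables in order of first
occurrence. So $ab$ and $ba$ have the same list, and the variables of one of
$a,b$ are among those of the other. It follows that the class satisfies
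$ab\eq aba\eq a$ or $ab\eq bab\eq b$. Thus every unifier of $xy\eq yx$ unifies
$xy\eq x$ or $xy\eq y$. But the unifier $(x,y)\mapsto(x,xyx)$ does not unify the
former, and $(x,y)\mapsto(yxy,y)$ does not unify the latter. Hence there is no
greatest unifier, and the exact type is finitary.
\end{example}

We come to the class $\MV$ of MV-algebras. Its standard member is $[0,1]$ with
$a\oplus b=\min(1,a+b)$, $\neg a=1-a$, and the constant $0$. A \emph{$\Z$-map} is a
continuous map $[0,1]^m\to\R^n$ that agrees at each point with one of finitely
many affine maps with integer coefficients. A map is a $\Z$-map exactly when its
coordinates are, and real-valued $\Z$-maps are closed under integer linear
combinations, $\max$, and $\min$. We use the following two theorems.
\begin{itemize}
\item (Chang~\cite{Cha59}) An identity holds in $\MV$ if and only if it holds in
$[0,1]$.
\item (McNaughton~\cite{McN51}) The functions $[0,1]^m\to[0,1]$ defined by
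formulas are precisely the $\Z$-maps with values in $[0,1]$.
\end{itemize}
A \emph{rational polytope} is the convex hull of a non-empty finite subset of
$\mathbb{Q}^n$. Since the boundary of a closed set is nowhere dense, we have:
\begin{itemize}
\item[($*$)] if finitely many closed sets cover $[0,1]^m$, then the union of
their interiors is dense in $[0,1]^m$.
\end{itemize}
Let us say that a $\Z$-map \emph{enters} a set $K$ if it sends some non-empty open
subset of its domain into $K$. The next lemma is the key step.

\begin{lemma}\label{l:fill}
If a $\Z$-map $f\colon[0,1]^m\to\R^n$ enters a rational polytope $K$, then there
is a $\Z$-map $g$ with $\im(g)=\im(f)\cup K$ that enters every set entered by $f$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be the vertices of $K$, and let $\|\cdot\|$ be the maximum
norm. By~($*$), there are a rational point $a$ and a positive integer $d$ such
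that $f$ is affine on the ball $B=\{x\in\R^m\mid\|x-a\|\le1/d\}\subseteq[0,1]^m$
and $f(B)\subseteq K$. Replacing $d$ by a multiple, we may assume that $da$,
$df(a)$, and all $dv_j$ are integer vectors. For $x\in[0,1]^m$ and $y\in[0,1]^k$,
put
\[
\bar y=y_1+\dots+y_k,\qquad
\delta=\|dx-da\|+|d\bar y-1|,\qquad
t_j=d\max(0,\,y_j-\delta),
\]
and define
\begin{equation}\label{e:fill}
g(x,y)=f(x)+\sum_{j=1}^k t_j\,\bigl(v_j-f(a)\bigr).
\end{equation}
By the choice of $d$, this is a $\Z$-map on $[0,1]^{m+k}$.

If $\bar y<1/(d+1)$, then $\delta\ge1-d\bar y>\bar y$, so $g(x,y)=f(x)$. Hence
$\im(f)\subseteq\im(g)$, and $g$ enters every set entered by $f$.

If $x=a$ and $\bar y=1/d$, then $\delta=0$, so $g(x,y)=\sum_j dy_jv_j$. These
values exhaust the convex combinations of the $v_j$. Hence $K\subseteq\im(g)$.

Finally, take any $(x,y)$ and let $s=t_1+\dots+t_k$. If $s=0$, then
$g(x,y)=f(x)$. Otherwise $t_j=dy_j-d\delta$ for some $j$, while $t_i\le dy_i$ for
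all $i$, so
\[
s\;\le\;d\bar y-d\delta\;\le\;d\bar y-\delta\;\le\;1-d\|x-a\|.
\]
Thus $s\le1$ and $\|x-a\|\le(1-s)/d$, which means that $x=sa+(1-s)b$ for some
$b\in B$. As $f$ is affine on $B$, we have $f(x)=sf(a)+(1-s)f(b)$, and therefore
\[
g(x,y)=(1-s)f(b)+\sum_{j=1}^k t_jv_j.
\]
This is a convex combination of points of $K$. Hence
$\im(g)\subseteq\im(f)\cup K$.
\end{proof}

\begin{theorem}\label{t:mv}
The class of MV-algebras has finitary exact type.
\end{theorem}

\begin{proof}
Let $\Si$ be unifiable and let $P\subseteq[0,1]^X$ be its set of solutions in the
standard algebra. Distinguishing the two cases of the minimum at each occurrence
of $\oplus$ expresses $P$ as a finite union of bounded sets, each defined by
finitely many weak linear inequalities with integer coefficients. So
$P=K_1\cup\dots\cup K_r$ for some rational polytopes $K_i$.

A substitution $\si$ over $X$ whose values involve at most $m\ge1$ variables
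defines a $\Z$-map $f_\si\colon[0,1]^m\to[0,1]^X$, and by McNaughton's theorem
every $\Z$-map into $[0,1]^X$ arises in this way. By Chang's theorem, $\si$ unifies
an identity exactly when that identity holds at all points of $\im(f_\si)$. So
$\si$ is a unifier of $\Si$ exactly when $\im(f_\si)\subseteq P$, and
$\im(f_\si)\subseteq\im(f_\tau)$ implies $\si\eleq\tau$.

Given a unifier $\si$, let $Q$ be the union of those $K_i$ that $f_\si$ enters.
Applying ($*$) to the sets $f_\si^{-1}(K_i)$ shows that the closed set
$f_\si^{-1}(Q)$ is dense, so $\im(f_\si)\subseteq Q$. Now apply
Lemma~\ref{l:fill} successively to each of the polytopes entered. The result is a
$\Z$-map with image $Q$, and hence a unifier $\tau$ with $\im(f_\tau)=Q$ and
$\si\eleq\tau$. There are at most $2^r$ possibilities for $Q$, and unifiers with
the same image are equivalent. So $\ExUn_{\MV}(\Si,X)$ has a finite complete set.

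To exclude unitary type, we argue as in~\cite[Example~4.4]{CM15}. The identity
$x\oplus x\eq x$ has solution set $\{0,1\}$. Since cubes are connected, each of
its unifiers is equivalent to $x\mapsto0$ or to $x\mapsto\neg0$, and these two
are incomparable.
\end{proof}

\section{Concluding Remarks}\label{s:conclusion}

The proof of Theorem~\ref{t:mv} works directly with substitutions and does not
use Theorem~\ref{t:main}, which then transfers the conclusion to coexact
unifiers. It is short because it never decides whether a given union of polytopes
is the image of a unifier. The geometric criteria and algorithms
of~\cite{Jer10a,Jer10b,Cab15} provide that finer information, which is not
reproved here and is not needed to determine the exact type.

Example~\ref{ex:counter} also bears on admissibility. In $\W$, every unifier of
$p(x)\eq0$ unifies $x\cdot y\eq0$ or $y\cdot x\eq0$, and neither alternative can be
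dropped, although the premise has unitary exact type. So a complete set of
unifiers used to test a rule must in general be taken over the variables of both
the premises and the conclusions, as is done in~\cite{CM15}.

\end{document}
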